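\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\Q{\mathcal{Q}}
\def\dv{\operatorname{div}}

\begin{document}

\title{Two-Sided $W^{1,p}$ Estimates for Elliptic Systems\\ in Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the best constant in the $W^{1,p}$ estimate for the Dirichlet problem in a perforated Lipschitz domain. The holes may have unequal sizes and irregular positions, provided their capacities satisfy a Kato condition. For each such configuration the constant is comparable to an explicit Wolff-type sum. With one hole in each cell of a lattice, the result covers every second-order elliptic system with bounded measurable coefficients, for every $p$ at which the estimate holds in the unperforated domain and next to a single hole. This extends the bounds of Righi and Shen for the Laplacian, shows that they are attained without periodicity, and settles the case $p=d$ left open in their work. The proof compares the perforated problem with an exact intermediate problem in the whole domain.

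\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35J57; 31C15.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $D=\Omega\setminus\bigcup_iT_i$, where the holes $T_i$ are finitely many compact sets. We consider the Dirichlet problem
\begin{equation}\label{DP}
\L u=F+\dv f\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
where $u$ takes values in $\R^m$ and $\L=-\dv(a\nabla)$. The coefficients are real and measurable, and
\begin{equation}\label{ell}
\|a\|_\infty\le K,\qquad \int a\nabla\varphi\cdot\nabla\varphi\ge K^{-1}\int|\nabla\varphi|^2\quad\text{for }\varphi\in C_0^\infty(\R^d;\R^m).
\end{equation}
For a bounded open set $O$, let $A_p(O)$ and $B_p(O)$ be the norms on $L^p(O)$, possibly infinite, of the maps $f\mapsto\nabla u$ and $F\mapsto\nabla u$, where $u\in H^1_0(O)$ solves \eqref{DP} in $O$. Our aim is to find the size of $A_p(D)$. Throughout, $2<p<\infty$ and $q=p/(p-1)$. Exponents below $2$ reduce to this case by duality, with $\L^*$ in place of $\L$.

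We write $\lambda B$ for the concentric dilate of a ball or cube $B$. We assume that there are disjoint balls $U_i=B(x_i,\e_i)\subset\Omega$ with $T_i\subset\frac14\overline{U_i}$. The hole $T_i$ is called \emph{regular} if, for some ball $b_i=B(x_i,r_i)$ with $r_i\le\e_i/4$,
\begin{equation}\label{reg}
K^{-1}b_i\subset T_i\subset\overline{b_i}\qquad\text{and}\qquad A_p(2b_i\setminus T_i)\le K .
\end{equation}

We start with the geometry of Righi and Shen \cite{RS}. Let $0<\e\le1$ and $0<\eta<1/2$. From each cell $\e(z+(-\frac12,\frac12)^d)$, $z\in\mathbb Z^d$, that is contained in $\Omega$, remove a hole $\e(z+y_z+\eta\overline{Y_z})$. Here $y_z\in(-\frac14,\frac14)^d$ and $B(0,c_0)\subset Y_z\subset B(0,1/8)$. Call the result $\Omega_{\e,\eta}$. In this case $\e_i=\e/4$ and $r_i=\e\eta/8$. Put $\sigma_\e=\e\eta^{1-d/2}$ for $d\ge3$ and $\sigma_\e=\e|\ln\eta|^{1/2}$ for $d=2$.

\begin{thm}\label{thm1}
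Suppose that $A_p(\Omega)\le K$, that the holes of $\Omega_{\e,\eta}$ are regular, and that there is at least one hole. Let $\sigma=\min(\sigma_\e,1)$. Then
\begin{equation}\label{lattice}
A_p(\Omega_{\e,\eta})\approx
\begin{cases}
1+\sigma\e^{-1}\eta^{\frac dp-1}&\text{if }d\ge3,\ p\ne d,\\
\sigma\e^{-1}+|\ln\eta|^{1-\frac1d}&\text{if }d\ge3,\ p=d,\\
\sigma\e^{-1}\eta^{\frac2p-1}|\ln\eta|^{-1}&\text{if }d=2,
\end{cases}
\end{equation}
and $B_p(\Omega_{\e,\eta})\le C\sigma A_p(\Omega_{\e,\eta})$. The constants depend only on $d,m,p,K$ and $\Omega$.
\end{thm}

For $\L=-\Delta$ and $C^1$ boundaries, the upper bounds in \eqref{lattice} are Theorems 1.1 and 1.2 of \cite{RS}. The lower bounds in \cite{RS} concern periodic arrays, and they leave open whether the term $|\ln\eta|^{1-1/d}$ is really present. Theorem \ref{thm1} shows that it is.

The hypotheses involve only $\Omega$ and one hole at a time. They hold in the following cases, with uniform control of the boundaries:
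\begin{itemize}
\item strongly elliptic systems with VMO coefficients, $C^1$ boundaries, and all $p$ \cite{BW};
\item the Laplacian, Lipschitz boundaries, and $p\le3$, or $p\le4$ if $d=2$ \cite{JK};
\item the Lam\'e system, Lipschitz boundaries, and $p\le\frac{2d}{d-1}$ \cite{GSS};
\item any system, Lipschitz boundaries, and $p$ close to $2$, by Meyers' estimate.
\end{itemize}

Theorem \ref{thm1} is a special case of a formula that needs neither a lattice nor equal holes. Let $c_i$ be the Newtonian capacity of $T_i$ relative to $U_i$, and set
$$
V=\sum_i\frac{c_i}{|U_i|}1_{U_i}.
$$
For a regular hole, $c_i\approx r_i^{d-2}$ if $d\ge3$, and $c_i\approx1/\ln(\e_i/r_i)$ if $d=2$. We assume that there is a length $\sigma\ge\max_i\e_i$ such that
\begin{gather}
\|u\|_2\le K\sigma\|\nabla u\|_2\quad\text{for }u\in H^1_0(D),\tag{P}\label{P}\\
\sup_x\int_0^t s^{1-d}\Big(\int_{B(x,s)}V\Big)\,ds\le\omega(t/\sigma)\quad\text{for }0<t\le\sigma,\tag{K}\label{K}
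\end{gather}
where $\omega$ is a fixed nondecreasing function with $\omega(0+)=0$. Condition \eqref{K} is the Kato condition for $V$ at scale $\sigma$. It holds if $V\le K\sigma^{-2}$.

When this bound on $V$ fails, we also require local boundedness of solutions. That is, if $B$ is a ball of radius $t\le\sigma$, $0\le\lambda\le t^{-2}$, and $(\L+\lambda)v=G$ or $(\L^*+\lambda)v=G$ in $B$, then
\begin{equation}\tag{L}\label{Lb}
\|v\|_{L^\infty(\frac12B)}\le K\Big(\fint_B|v|^2\Big)^{1/2}+Kt^2\|G\|_{L^\infty(B)} .
\end{equation}
This holds for all scalar equations, for all systems in the plane, and for VMO coefficients when $\sigma$ is bounded.

Let $\Q$ be the family of dyadic cubes $Q$ with side $\ell(Q)\le\sigma$ and $3Q\subset\Omega$. For regular holes define
\begin{equation}\label{W}
d\nu=\sum_i\big(c_ir_i^{1-d}\big)^p1_{b_i}\,dx,\qquad
\W=\sup_{Q\in\Q,\ \nu(Q)>0}\Big(\frac1{\nu(Q)}\sum_{Q'\subset Q}\ell(Q')^{d-(d-1)q}\,\nu(Q')^q\Big)^{1/q},
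\end{equation}
where the sum runs over the dyadic subcubes of $Q$.

\begin{thm}\label{thm2}
Suppose that $A_p(\Omega)\le K$, that the holes are regular, and that \eqref{P} and \eqref{K} hold. Suppose also that either $V\le K\sigma^{-2}$ or \eqref{Lb} holds. Then
$$
A_p(D)\approx1+\W\qquad\text{and}\qquad B_p(D)\le C\sigma(1+\W),
$$
with constants depending only on $d,m,p,K,\omega$ and $\Omega$.
\end{thm}

Thus the order of $A_p(D)$ can be computed, for each individual configuration, from the centers and radii of the holes. Remark \ref{rem-surf} does this for holes along a surface. Condition \eqref{K} cannot simply be dropped (Remark \ref{rem-K}), and we give no formula for configurations that violate it.

Our last theorem extends the large-scale estimate \cite[Theorem 1.3]{RS} to systems and to holes of any shape. It also shows that the hypothesis on $\Omega$ is necessary for this estimate.

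\begin{thm}\label{thm3}
Let the $T_i$ be arbitrary compact subsets of $\frac14\overline{U_i}$. Suppose that \eqref{P} holds, $V\le K\sigma^{-2}$, and $\e\ge\max_i\e_i$. If $A_p(\Omega)\le K$, then the solution of \eqref{DP}, extended by zero, satisfies
\begin{equation}\label{large}
\Big\|\Big(\fint_{B(\cdot,\e)}|\nabla u|^2\Big)^{1/2}\Big\|_{L^p(\R^d)}\le C\big(\|f\|_p+\sigma\|F\|_p\big),
\end{equation}
where $C$ depends only on $d,m,p,K$ and $\Omega$. Conversely, if \eqref{large} holds with a fixed $C$ along a sequence of perforations with $\e\to0$ and $\sum_ic_i\to0$, then $A_p(\Omega)\le C$.
\end{thm}

Uniform estimates of this kind go back to Masmoudi \cite{Ma}, who treated holes of size comparable to their distance. Lu \cite{Lu} studied a ball with one small hole. Shen \cite{Sh} obtained nearly sharp bounds for many small holes, and Shen and Wallace \cite{SW} found the sharp ones for a periodic array in $\R^d$. The closest work is \cite{RS}. All of these papers deal with the Laplacian.

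We take from \cite{RS} the idea of passing to an intermediate problem with potential $V$, which is the ``strange term'' of \cite{CM}. In \cite{RS} this is an approximation, combined with a real-variable argument. Here it is an exact change of unknown. We fill in each hole by a local projection, as in the method of reflections \cite{HV}, and obtain a function $w$ that solves a system in all of $\Omega$. A matrix version of the ground state substitution, $w=Hv$, turns that system into a small perturbation of $\L$. Hence $v$ obeys a uniform $W^{1,p}$ estimate, and $A_p(D)$ is governed by the trace inequality for $\nu$. No maximum principle is used. The description of trace inequalities by sums like \eqref{W} comes from Hedberg and Wolff \cite{HW} and Kerman and Sawyer \cite{KS}. We prove the version that we need.

Section \ref{s-red} reduces Theorems \ref{thm1} and \ref{thm2} to a statement about the trace inequality. Section \ref{s-loc} collects local estimates. The intermediate problem is set up in Section \ref{s-int}, a single hole is analyzed in Section \ref{s-hole}, and $H$ is constructed in Section \ref{s-cor}. The upper bounds and Theorem \ref{thm3} are proved in Section \ref{s-up}, and the lower bound in Section \ref{s-low}.

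\section{Reduction to a trace inequality}\label{s-red}

Functions in $H^1_0$ are extended by zero, and $v_E$ denotes the mean of $v$ over $E$. We write
$$
\|v\|_{s,t;E}=\|\nabla v\|_{L^s(E)}+t^{-1}\|v\|_{L^s(E)},
$$
and omit $E$ when $E=\R^d$. Let $\beta_i=c_ir_i^{1-d+d/p}$, so that $\nu(b_i)\approx\beta_i^p$. Let $\T$ be the best constant in
$$
\|v\|_{L^p(\nu)}\le\T\|v\|_{p,\sigma},\qquad v\in W^{1,p}_0(\Omega).
$$
Sections \ref{s-loc}--\ref{s-low} prove the following.

\begin{thm}\label{thmT}
Under the hypotheses of Theorem \ref{thm2}, $A_p(D)\approx1+\T$ and $B_p(D)\le C\sigma(1+\T)$.
\end{thm}

Theorem \ref{thm2} follows from Theorem \ref{thmT} and the next lemma.

\begin{lemma}
We have $\T\approx\W$.
\end{lemma}

\begin{proof}
The maximal cubes of $\Q$ partition $\Omega$. The one containing $x$ has side $\rho(x)\ge c\min(\sigma,\operatorname{dist}(x,\partial\Omega))$. By Hardy's inequality, $g=|\nabla v|+|v|/\rho$ satisfies $\|g\|_p\le C\|v\|_{p,\sigma}$. Telescoping dyadic means gives
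$$
|v(x)|\le C\sum_{x\in Q\in\Q}\ell(Q)\fint_Qg\quad\text{a.e.}
$$
For bounded $\phi\ge0$ put $t_Q=\ell(Q)^{1-d}\int_Q\phi\,d\nu$. Then $\int|v|\phi\,d\nu\le C\|g\|_p\|\sum_{\Q}t_Q1_Q\|_q$. Pointwise,
$$
\Big(\sum_Qt_Q1_Q\Big)^q\le q\sum_Qt_Q1_Q\Big(\sum_{Q'\subset Q}t_{Q'}1_{Q'}\Big)^{q-1}.
$$
The inner sum has mean $2t_Q$ over $Q$, and $q-1<1$. Jensen's inequality and the dyadic Carleson embedding theorem therefore give
$$
\Big\|\sum_Qt_Q1_Q\Big\|_q^q\le C\sum_Q|Q|\,t_Q^q\le C\W^q\int\phi^q\,d\nu .
$$
Hence $\T\le C\W$.

Conversely, fix $Q\in\Q$ and a standard cut-off $\theta\in C_0^\infty(3Q)$ equal to $1$ on $Q$. Let $Ig=|x|^{1-d}*g$. For $0\le g\in L^p(Q)$, the $L^p$ boundedness of the Riesz transforms gives $\|\theta Ig\|_{p,\sigma}\le C\|g\|_p$. Thus
$$
\int_Qg\,I(1_Q\nu)=\int_QIg\,d\nu\le C\T\nu(Q)^{1/q}\|g\|_p ,
$$
and so $\int_Q(I(1_Q\nu))^q\le C\T^q\nu(Q)$. On $Q$ we have $I(1_Q\nu)\ge c\sum_{Q'\subset Q}\ell(Q')^{1-d}\nu(Q')1_{Q'}$. Since the $q$-th power of a sum dominates the sum of the $q$-th powers, $\W\le C\T$.
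\end{proof}

\begin{lemma}\label{lem-eq}
Let $r_i=r$, $\e_i=\e/4$ and $\beta=\beta_1$, and let $d-2<s\le d$. Suppose that each ball of radius $t\ge\e$ contains at most $K(t/\e)^s$ centers. Suppose also that either $\e\ge\sigma/K$, or some $Q\in\Q$ with $\ell(Q)\ge\sigma/K$ contains at least $K^{-1}(\sigma/\e)^s$ of the balls $b_i$. Then
\begin{equation}\label{Weq}
\W\approx\beta\Big(\int_r^\e t^{(p-d)(q-1)}\frac{dt}t\Big)^{1/q}+\beta\,(\sigma/\e)^{s/p}\sigma^{1-d/p}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $d-(d-1)q=(p-d)(q-1)$ and $p(q-1)=q$. A cube of side $t$ has $\nu$-measure at most $C\beta^pn(t)$, where $n(t)$ equals $(t/r)^d$, $1$ and $(t/\e)^s$ in the ranges $t\le r$, $r\le t\le\e$ and $t\ge\e$. Hence
$$
\W^q\le C\beta^q\sum_{t\le\sigma\ \rm dyadic}\big(n(t)t^{p-d}\big)^{q-1}.
$$
The sums over the first and third ranges are geometric, since $p>0$ and $p-d+s>0$. This gives the upper bound.

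For the first term of the lower bound, take a cube of $\Q$ with side comparable to $\e$ that contains $x_1$, and keep only its subcubes that contain $x_1$. This also gives the second term if $\e\ge\sigma/K$. Otherwise, use the cube $Q$ from the hypothesis and keep only $Q'=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition \eqref{P} is \cite[Lemma 2.2]{RS}. Also $\e_i\le\sigma$ and $V\le C\sigma_\e^{-2}\le C\sigma^{-2}$. So Theorem \ref{thm2} applies, as does Lemma \ref{lem-eq} with $s=d$.

The second term in \eqref{Weq} is $\beta\e^{-d/p}\sigma$. It is comparable to $\sigma\e^{-1}\eta^{d/p-1}$ if $d\ge3$, and to $\sigma\e^{-1}\eta^{2/p-1}|\ln\eta|^{-1}$ if $d=2$. It is at least $c$ when $p\ge d$. The first term is comparable to $1$ if $p<d$, and to $|\ln\eta|^{1-1/d}$ if $p=d$. If $p>d$, it is comparable to $\beta\e^{1-d/p}$, which is dominated by the second term.
\end{proof}

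\begin{remark}\label{rem-surf}
In Lemma \ref{lem-eq} take $\sigma=1$ and assume $c_i\le K\e^s$. Then \eqref{K} holds with $\omega(t)=Ct^{s-d+2}$. The case $s=d-1$ describes holes with spacing $\e$ along a hypersurface, up to and including the critical size. For $d\ge3$, under \eqref{Lb}, Theorem \ref{thm2} then gives
$$
A_p(D)\approx1+r^{\frac dp-1}\e^{-\frac{d-1}p}\quad(p\ne d),\qquad A_d(D)\approx\e^{-\frac{d-1}d}+\big(\ln(\e/r)\big)^{1-\frac1d}.
$$
\end{remark}

\begin{remark}\label{rem-K}
Consider $\Omega_{\e,\eta}$ with $\sigma_\e\to0$, and choose $\sigma=1$. Then \eqref{P} holds, while the left side of \eqref{K} at $t=1$ is of order $\sigma_\e^{-2}$, which may diverge as slowly as we please. By \eqref{Weq} and \eqref{lattice}, $\W\ge c\,\sigma_\e^{-1}A_p(\Omega_{\e,\eta})$. So Theorem \ref{thm2} fails without \eqref{K}.
\end{remark}

\section{Local estimates}\label{s-loc}

From now on we assume $A_p(\Omega)\le K$, \eqref{P} and \eqref{K}. Write $\langle\L v,\varphi\rangle=\int a\nabla v\cdot\nabla\varphi$. For scalar Lipschitz $\phi$ with $\phi v\in H^1(\R^d)$, \eqref{ell} gives Caccioppoli's inequality
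\begin{equation}\label{Cac}
(2K)^{-1}\|\nabla(\phi v)\|_2^2\le\langle\L v,\phi^2v\rangle+C\|v\otimes\nabla\phi\|_2^2 .
\end{equation}

\begin{lemma}\label{lem-loc}
Let $A_p(O)\le K$, let $B$ be a ball of radius $t$, and let $0<\lambda<1$. Suppose that $v\in H^1(B)$, that $\phi v\in H^1_0(O)$ for all $\phi\in C_0^\infty(B)$, and that $\L v=G+\dv g$ in $B\cap O$. Then
$$
\|v\|_{p,t;\lambda B}\le C_\lambda\big(\||g|+t|G|\|_{L^p(B)}+t^{\frac dp-\frac d2-1}\|v\|_{L^2(B)}\big).
$$
\end{lemma}

\begin{proof}
Rescale so that $t=1$. By interpolation, $A_s(O)\le C$ for $2\le s\le p$. By \eqref{Cac}, $v$ is controlled in $W^{1,2}$ on a smaller ball.

Suppose that $v$ is controlled in $W^{1,s}$ on the support of a cut-off $\phi$, and let $s<s_1\le p$ with $1/s-1/s_1<1/d$. In $O$ we have
$$
\L(\phi v)=\dv\big(\phi g-a(v\otimes\nabla\phi)\big)+G_1,\qquad G_1=\phi G-(g+a\nabla v)\nabla\phi .
$$
By Sobolev's inequality, $\phi g-a(v\otimes\nabla\phi)$ is controlled in $L^{s_1}$. Since $G_1\in L^s$ has support in $B$ and $s_1>2\ge d/(d-1)$, we have $G_1=\dv\nabla\Delta^{-1}G_1$ with $\|\nabla\Delta^{-1}G_1\|_{s_1}\le C\|G_1\|_s$. Hence $\phi v$ is controlled in $W^{1,s_1}$. Finitely many such steps reach $p$.
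\end{proof}

In particular, if $B\subset\Omega$ and $y\in H^1_0(B)$ solves $\L y=G+\dv g$ in $B$, the energy estimate and Lemma \ref{lem-loc} give
\begin{equation}\label{ball}
\|\nabla y\|_{L^p(\frac12B)}\le C\||g|+t|G|\|_{L^p(B)} .
\end{equation}
We will also use two elementary facts. A functional bounded by $M\|\nabla\varphi\|_q$ equals $\dv g$ for some $g$ with $\|g\|_p\le M$, by the Hahn--Banach theorem. Since $q<d$, Sobolev's inequality gives
\begin{equation}\label{sob}
\|\varphi\|_{q,t;B(x,t)}\le C\|\nabla\varphi\|_q\qquad\text{for }\varphi\in C_0^\infty(\R^d).
\end{equation}

Let $0<\delta<1/8$ be a small number, to be fixed in Section \ref{s-cor}. Put $\tau=\delta\sigma$ and $\omega_\delta=\omega(4\delta)$, and assume $\omega_\delta\le1$. Until $\delta$ is fixed, constants without a subscript $\delta$ do not depend on it. Define
$$
\|\Lambda\|_*=\sup\{\langle\Lambda,\varphi\rangle:\varphi\in C_0^\infty(\Omega),\ \|\varphi\|_{q,\tau}\le1\},\qquad
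[g]=\Big\|\Big(\fint_{B(\cdot,\sigma)}|g|^2\Big)^{1/2}\Big\|_p .
$$
Then $[g]\le\|g\|_p$. Multiplying the radius $\sigma$ by a constant gives an equivalent norm.

\begin{lemma}\label{lem-glob}
If $v\in H^1_0(\Omega)$ and $\|\L v\|_*<\infty$, then $v\in W^{1,p}_0(\Omega)$ and
$$
\|v\|_{p,\tau}\le C_0\|\L v\|_*+C_\delta\sigma^{-1}[v].
$$
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\L v=G+\dv g$ with $\|g\|_p+\tau\|G\|_p\le2\|\L v\|_*$. Apply Lemma \ref{lem-loc} with $O=\Omega$ and $B=B(x,\tau)$, take $p$-th powers, and integrate in $x$.
\end{proof}

\begin{lemma}\label{lem-Ag}
The solution of \eqref{DP} satisfies $[\nabla u]+\sigma^{-1}[u]\le C\||f|+\sigma|F|\|_p$.
\end{lemma}

\begin{proof}
Following Agmon \cite{Ag}, use \eqref{Cac} with $\phi=e^{-\gamma|\cdot-x|/\sigma}$. For small $\gamma>0$, the last term is absorbed by \eqref{P} applied to $\phi u$. This yields
$$
\fint_{B(x,\sigma)}\big(|\nabla u|^2+\sigma^{-2}|u|^2\big)\le C\sigma^{-d}\int e^{-2\gamma|y-x|/\sigma}\big(|f|+\sigma|F|\big)^2\,dy .
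$$
Now apply Young's inequality in $L^{p/2}$.
\end{proof}

Finally, we recall the Fefferman--Phong inequality \cite{CF}. If $1<q<2\le d$ and $\int_{B(x,t)}g^2\le M^2t^{d-2}$ for all balls, then $\|g\varphi\|_q\le CM\|\nabla\varphi\|_q$. If the hypothesis holds only for $t\le\tau$, a partition of unity gives
\begin{equation}\label{FP}
\|g\varphi\|_q\le CM\|\varphi\|_{q,\tau}.
\end{equation}
This applies to $g=V^{1/2}$, because \eqref{K} implies
\begin{equation}\label{Mor}
\int_{B(x,t)}V\le C\omega_\delta\,t^{d-2}\qquad\text{for }t\le2\tau .
\end{equation}

\section{An exact intermediate problem}\label{s-int}

In this section the holes need not be regular. Holes of zero capacity may be discarded. Put $\kappa_i=c_i\e_i^{2-d}$, so that $\kappa_i\le C$, and let $\Gamma_i=\frac34\overline{U_i}\setminus\frac12U_i$. We fix three cut-off functions with values in $[0,1]$:
\begin{itemize}
\item $\zeta_i\in C_0^\infty(\frac34U_i)$, equal to $1$ on $\frac12U_i$, with $|\nabla\zeta_i|\le C/\e_i$;
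\item $\theta_i\in C_0^\infty(\frac13U_i)$, equal to $1$ near $\frac14\overline{U_i}$, with $|\nabla\theta_i|\le C/\e_i$;
\item $\psi_i\in C_0^\infty(\frac13U_i)$, equal to $1$ near $T_i$, with $\|\nabla\psi_i\|_2^2\le Cc_i$.
\end{itemize}
To obtain $\psi_i$, multiply an almost optimal test function for $c_i$ by $\theta_i$.

Let $w\in H^1(U_i)$. We say that $y\in H^1_0(U_i)$ \emph{agrees with $w$ on $T_i$} if $y-\zeta_iw\in H^1_0(U_i\setminus T_i)$. By the Lax--Milgram theorem, exactly one such function $z$ satisfies $\L z=0$ in $U_i\setminus T_i$. We denote it by $\Pi_iw$. By \eqref{ell},
\begin{equation}\label{Cea}
\|\nabla\Pi_iw\|_2\le K^2\|\nabla y\|_2\qquad\text{for every $y$ that agrees with $w$ on }T_i.
\end{equation}
With $z=\Pi_iw$, define $N_i(w)=\e_i^{\frac dp-\frac d2}\|\nabla z\|_2$ and
\begin{equation}\label{Edef}
\langle\E_iw,\varphi\rangle=\langle\L(\zeta_iz),\varphi\rangle-\langle\L z,\zeta_i\varphi\rangle
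=\int a(z\otimes\nabla\zeta_i)\cdot\nabla\varphi-\int a\nabla z\cdot(\varphi\otimes\nabla\zeta_i).
\end{equation}
The distribution $\E_iw$ is supported in $\Gamma_i$, and in $U_i$ it equals $-\L((1-\zeta_i)z)$. Put $\E=\sum_i\E_i$. The intermediate problem is
\begin{equation}\label{IP}
\L w-\E w=F+\dv f\quad\text{in }\Omega,\qquad w\in H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{lem-corr}
Let $f,F\in L^2(\Omega)$.

{\rm(a)} Let $u$ solve \eqref{DP}, and let $z_i\in H^1_0(U_i)$ solve
\begin{equation}\label{zi}
\L z_i=F+\dv(f+a\nabla u)\quad\text{in }U_i .
\end{equation}
Then $w=u+\sum_i\zeta_iz_i$ solves \eqref{IP}, and $z_i=\Pi_iw$.

{\rm(b)} Let $w$ solve \eqref{IP}, and let $z_i=\Pi_iw$. Then $u=w-\sum_i\zeta_iz_i$ solves \eqref{DP}, and \eqref{zi} holds.
\end{lemma}

\begin{proof}
In (a), the right side of \eqref{zi} annihilates $H^1_0(U_i\setminus T_i)$, and $z_i$ agrees with $w$ on $T_i$. So $z_i=\Pi_iw$. In (b), $u\in H^1_0(D)$ because each $z_i$ agrees with $w$ on $T_i$. In both cases \eqref{Edef} gives
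$$
\langle\L w-\E w,\varphi\rangle=\langle\L u,\varphi\rangle+\sum_i\langle\L z_i,\zeta_i\varphi\rangle .
$$
For (a), insert \eqref{zi} and use $(1-\sum_i\zeta_i)\varphi\in H^1_0(D)$. For (b), take first $\varphi\in C_0^\infty(D)$ and then $\varphi\in C_0^\infty(U_i)$.
\end{proof}

\begin{lemma}\label{lem-E}
Let $w_i\in H^1(U_i)$ and $z_i=\Pi_iw_i$. Then
\begin{equation}\label{ann}
c\,\|z_i\|_{p,\e_i;\Gamma_i}\le N_i(w_i)\le C\|\nabla z_i\|_{L^p(\frac12U_i)} .
\end{equation}
Moreover, for every set $J$ of indices,
\begin{equation}\label{Eest}
\Big\|\sum_{i\in J}\E_iw_i\Big\|_*\le C\Big(\sum_{i\in J}N_i(w_i)^p\Big)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{ann} follows from Lemma \ref{lem-loc}, on balls covering $\Gamma_i$, and Poincar\'e's inequality in $H^1_0(U_i)$. For the second, note that
$$
K^{-1}\|\nabla z_i\|_2^2\le\langle\L z_i,z_i\rangle=\langle\L z_i,\theta_iz_i\rangle\le C\|\nabla z_i\|_{L^2(\frac12U_i)}\|\nabla z_i\|_2,
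$$
and apply H\"older's inequality.

For a constant vector $\xi$ we have $\langle\E_iw_i,\xi\rangle=-\langle\L z_i,\psi_i\xi\rangle$, which is at most $Cc_i^{1/2}|\xi|\|\nabla z_i\|_2$ in absolute value. Take $\xi=\varphi_{U_i}$, and estimate the contribution of $\varphi-\xi$ by \eqref{Edef}, \eqref{ann} and Poincar\'e's inequality. This gives
$$
|\langle\E_iw_i,\varphi\rangle|\le CN_i(w_i)\,\big\||\nabla\varphi|+V^{1/2}|\varphi|\big\|_{L^q(U_i)} .
$$
Summing over $i$ and using \eqref{FP} yields \eqref{Eest}.
\end{proof}

\begin{lemma}\label{lem-small}
There is $\vartheta=\vartheta(p)>0$ with the following property. If $v$ is Lipschitz on $U_i$ and has mean zero, there is a Lipschitz function $y$, supported in $\frac13U_i$ and equal to $v$ near $T_i$, such that
$$
\e_i^{\frac dp-\frac d2}\|\nabla y\|_2\le C\kappa_i^\vartheta\|\nabla v\|_{L^p(U_i)} .
$$
\end{lemma}

\begin{proof}
Assume that $v$ is scalar, $\e_i=1$, and $\|\nabla v\|_{L^p(U_i)}=1$. Let $v^M$ be the truncation of $v$ at $\pm M$, where $M=\kappa_i^{-1/4}$, and set $y=\psi_iv^M+\theta_i(v-v^M)$. By H\"older's and Poincar\'e's inequalities,
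$$
\|\nabla y\|_2\le M\|\nabla\psi_i\|_2+\|\psi_i\|_2^{1-\frac2p}+C|\{|v|>M\}|^{\frac12-\frac1p}
\le C\Big(\kappa_i^{\frac14}+\kappa_i^{\frac12-\frac1p}+\kappa_i^{\frac{p-2}8}\Big).\qedhere
$$
\end{proof}

Apply Lemma \ref{lem-small} to $v-v_{U_i}$, and use $\psi_iv_{U_i}$ in \eqref{Cea} for the constant part. By density we obtain, for $v\in W^{1,p}(U_i)$,
\begin{equation}\label{Nv}
N_i(v)\le C\kappa_i^\vartheta\|\nabla v\|_{L^p(U_i)}+C\|V^{1/2}v\|_{L^p(U_i)} .
\end{equation}

\section{Estimates near a single hole}\label{s-hole}

\begin{lemma}\label{lem-hole}
Let $T_i$ be regular, let $w\in H^1(U_i)$, and suppose that $E=\|\nabla w\|_{L^p(\frac32b_i)}$ is finite. Then
$$
\|\nabla\Pi_iw\|_{L^p(\frac12U_i)}+E\approx\beta_i|w_{b_i}|+E .
$$
\end{lemma}

\begin{proof}
Drop the index $i$ and rescale so that $r=1$. Then $\beta$ equals the capacity of $T$ in $U$, and $\beta\le C$. Let $z=\Pi w$, and let $\chi\in C_0^\infty(\frac54b)$ be a standard cut-off equal to $1$ near $\overline b$. Define the flux $j\in\R^m$ by
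$$
j\cdot\xi=\langle\L z,\chi\xi\rangle=\langle\L z,\psi\xi\rangle\qquad(\xi\in\R^m).
$$

\emph{Upper bound.} The function $\psi w_b+\chi(w-w_b)$ agrees with $w$ on $T$. By \eqref{Cea},
\begin{equation}\label{flux}
|j|\le C\beta^{1/2}\|\nabla z\|_2\le C(\beta|w_b|+E).
\end{equation}
Let $\rho$ be a fixed smooth bump of integral $1$, supported in $K^{-1}b\subset T$, and let $y\in H^1_0(U)$ solve $\L y=\rho j$. By \eqref{sob} and \eqref{ball}, $\|\nabla y\|_{L^p(\frac12U)}\le C|j|$.

The functional $\L(z-y)$ annihilates $H^1_0(U\setminus T)$ and every function $\chi\xi$. Therefore
$$
K^{-1}\|\nabla(z-y)\|_2^2\le\langle\L(z-y),z-y\rangle=\big\langle\L(z-y),\chi\big(w-y-(w-y)_b\big)\big\rangle .
$$
The right side is at most $C(E+|j|)\|\nabla(z-y)\|_2$. It follows that $\|\nabla z\|_{L^2(\frac32b)}\le C(E+|j|)$.

The function $z-w$ vanishes on $K^{-1}b$ and solves $\L(z-w)=\dv(a\nabla w)$ in $\frac32b\setminus T$. Poincar\'e's inequality and Lemma \ref{lem-loc}, with $O=2b\setminus T$, give $\|\nabla z\|_{L^p(\frac54b)}\le C(E+|j|)$. By \eqref{sob}, for $\varphi\in C_0^\infty(U)$,
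$$
|\langle\L z,\varphi\rangle|=|\langle\L z,\chi\varphi\rangle|\le C(E+|j|)\|\nabla\varphi\|_q .
$$
So \eqref{ball} gives $\|\nabla z\|_{L^p(\frac12U)}\le C(E+|j|)$. Together with \eqref{flux}, this is the upper bound.

\emph{Lower bound.} The function $z-\chi(w-w_b)$ agrees with the constant $w_b$ on $T$. By the definition of capacity, $\beta^{1/2}|w_b|\le\|\nabla z\|_2+CE$. On the other hand,
$$
K^{-1}\|\nabla z\|_2^2\le\langle\L z,\chi w\rangle\le|j||w_b|+CE\|\nabla z\|_2 .
$$
Hence $\beta|w_b|^2\le C|j||w_b|+CE^2$, and so $\beta|w_b|\le C|j|+C\beta^{1/2}E$. Finally, $|j|\le C\|\nabla z\|_{L^p(\frac54b)}$ by the definition of $j$.
\end{proof}

\section{Correctors}\label{s-cor}

Let $S=\{i:\e_i\le\tau\}$ and $\E_S=\sum_{i\in S}\E_i$. By \eqref{Mor}, $\kappa_i\le C\omega_\delta$ for $i\in S$. Let $\xi_1,\dots,\xi_m$ be the standard basis of $\R^m$.

\begin{lemma}\label{lem-H}
Assume \eqref{Lb}, and let $\delta$ be sufficiently small. There is a matrix function $H$ whose columns $h_k$ satisfy $h_k-\xi_k\in H^1(\R^d)$ and
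\begin{equation}\label{Heq}
(\L+\tau^{-2})(h_k-\xi_k)=\E_Sh_k\quad\text{in }\R^d,\qquad\|H-I\|_\infty\le C\omega_\delta .
\end{equation}
For $i\in S$, the functions $z_{ik}=\Pi_ih_k$ satisfy $|z_{ik}|\le C\kappa_i$ on $\Gamma_i$. If
$$
g=\sum_{i\in S}\sum_k\big(|\nabla z_{ik}|+\e_i^{-1}|z_{ik}|\big)1_{\Gamma_i},
$$
then
\begin{equation}\label{HMor}
\int_{B(x,t)}\big(|\nabla H|^2+g^2\big)\le C\omega_\delta\,t^{d-2}\qquad\text{for }t\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $h\in H^1_{\rm loc}(\R^d)$ put
$$
\|h\|_\bullet=\max_{i\in S}c_i^{-1/2}\|\nabla\Pi_ih\|_2,\qquad\mathcal Gh=(\L+\tau^{-2})^{-1}\E_Sh\in H^1(\R^d).
$$
In Steps 1 and 2 we assume $\|h\|_\bullet\le1$, fix $i\in S$, and write $z=\Pi_ih$.

\emph{Step 1: the size of $z$ away from the hole.} Let $G\in L^2(U_i)$ vanish on $\frac38U_i$, and let $\varphi\in H^1_0(U_i)$ solve $\L^*\varphi=G$. By the energy estimate and \eqref{Lb}, $|\varphi|\le C\e_i^{2-d/2}\|G\|_2$ on $\frac13U_i$. By \eqref{Cac} for $\L^*$,
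$$
\|\nabla(\psi_i\varphi)\|_2\le Cc_i^{1/2}\e_i^{2-d/2}\|G\|_2 .
$$
Since $\int z\cdot G=\langle\L z,\psi_i\varphi\rangle$, duality gives $\|z\|_{L^2(U_i\setminus\frac38U_i)}\le C\kappa_i\e_i^{d/2}$. By \eqref{Lb},
\begin{equation}\label{zsup}
|z|\le C\kappa_i\quad\text{on }0.95\,U_i\setminus0.4\,U_i .
\end{equation}
By \eqref{Cac} and \eqref{Edef}, it follows that for every test function $\varphi$,
\begin{equation}\label{Eh}
|\langle\E_ih,\varphi\rangle|\le Cc_i\,\e_i^{1-d/2}\|\varphi\|_{2,\e_i;\Gamma_i} .
\end{equation}

\emph{Step 2: a pointwise bound.} Let $\Phi(s)=\int_{\min(s,\tau)}^{2\tau}t^{1-d}\,dt$. We have
\begin{equation}\label{Phi}
\fint_{B(x,s)}|\varphi|^2\le C\Phi(s)\|\varphi\|_{2,\tau}^2\qquad\text{for }s\le\tau .
\end{equation}
Indeed, $|\varphi_{B(x,s)}-\varphi_{B(x,\tau)}|\le C\int_{B(x,\tau)}|\nabla\varphi(x')|(s+|x-x'|)^{1-d}\,dx'$, and the inequalities of Cauchy--Schwarz and Poincar\'e give \eqref{Phi}.

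Let $y_i=(\L+\tau^{-2})^{-1}\E_ih$ and $R=\max(|x-x_i|,\e_i)$. We claim that, for a small fixed $\gamma>0$,
\begin{equation}\label{yi}
|y_i(x)|\le Cc_i\Phi(R)e^{-\gamma R/\tau}.
\end{equation}

Suppose first that $R\le2\e_i$. By \eqref{Eh} and \eqref{Phi}, $\|y_i\|_{2,\tau}\le Cc_i\Phi(\e_i)^{1/2}$. So the root mean square of $y_i$ on $B=B(x,\e_i/20)$ is at most $Cc_i\Phi(\e_i)$. If $x\notin0.9\,U_i$, apply \eqref{Lb} to $y_i$ in $B$. Otherwise apply it to $y_i+(1-\zeta_i)z$, whose image under $\L+\tau^{-2}$ is $\tau^{-2}(1-\zeta_i)z$ in $U_i$. Since $\kappa_i\le Cc_i\Phi(\e_i)$, \eqref{zsup} gives \eqref{yi}.

Suppose now that $R>2\e_i$. Let $s=\min(R,\tau)/8$ and $B=B(x,s)$. Take $G$ supported in $B$ with $\fint_B|G|^2=1$, and let $\varphi\in H^1(\R^d)$ solve $(\L^*+\tau^{-2})\varphi=G/|B|$. Using \eqref{Cac} with $\phi=e^{-\gamma|\cdot-x_i|/\tau}$, and then \eqref{Phi}, we find
$$
\|\phi\varphi\|_{2,\tau}\le C\Phi(s)^{1/2}e^{-\gamma R/\tau}.
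$$
For $x'\in U_i$, the ball $B(x',s)$ does not meet $B$, and $\phi\ge c$ on it. So \eqref{Phi} and \eqref{Lb} give $|\varphi|\le C\Phi(s)e^{-\gamma R/\tau}$ on $U_i$. By \eqref{Eh} and \eqref{Cac},
$$
\Big|\fint_By_i\cdot G\Big|=|\langle\E_ih,\varphi\rangle|\le Cc_i\sup_{U_i}|\varphi|\le Cc_i\Phi(R)e^{-\gamma R/\tau}.
$$
Duality and \eqref{Lb} in $B$ now give \eqref{yi}.

\emph{Step 3: construction of $H$.} For $x'\in U_i$ we have $|x-x'|\le2R$. Summing \eqref{yi} over $i\in S$ gives
$$
|\mathcal Gh(x)|\le C\|h\|_\bullet\int V(x')\,\Phi\big(\tfrac12|x-x'|\big)e^{-\gamma|x-x'|/(2\tau)}\,dx'\le C\omega_\delta\|h\|_\bullet .
$$
Here we used Fubini's theorem and \eqref{K} for $|x-x'|\le2\tau$, and \eqref{Mor} elsewhere.

Since $(\L+\tau^{-2})\mathcal Gh=0$ in $\frac12U_i$, \eqref{Cac} with $\phi=\psi_i$ and \eqref{Cea} give $\|\mathcal Gh\|_\bullet\le C\|\mathcal Gh\|_\infty$. Similarly $\|\xi_k\|_\bullet\le C$. So for small $\delta$ the series $h_k=\xi_k+\sum_{n\ge1}\mathcal G^n\xi_k$ converges in $L^\infty$, and $\|h_k\|_\bullet\le C$. The sum over $n\ge1$ also converges in $H^1$, by \eqref{Eh} and the finiteness of $S$. This proves \eqref{Heq}. The bound on $z_{ik}$ is \eqref{zsup}.

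\emph{Step 4: proof of \eqref{HMor}.} Let $\tilde g=g/\e_i$ on $U_i$, and $\tilde g=0$ elsewhere. We show that
\begin{equation}\label{gMor}
\int_{B(x,t)}(g^2+\tilde g)\le C\omega_\delta t^{d-2}\qquad\text{for }t\le2\tau .
\end{equation}
By \eqref{zsup} and \eqref{Cac}, $\int_{\Gamma_i}(g^2+\tilde g)\le Cc_i$. So the annuli with $\e_i\le100t$ contribute at most $C\int_{B(x,201t)}V\le C\omega_\delta t^{d-2}$. If an annulus with $\e_i>100t$ meets $B(x,t)$, then $B(x,2t)\subset0.95\,U_i\setminus0.4\,U_i$. In that case \eqref{zsup} and \eqref{Cac} bound the whole integral by $C\kappa_it^{d-2}$. This proves \eqref{gMor}.

Now let $y=h_k-\xi_k$, and let $\phi$ be a cut-off for $B(x,t)$ in $B(x,2t)$. By \eqref{Cac}, \eqref{Heq} and \eqref{Edef},
$$
\|\nabla(\phi y)\|_2^2\le C\omega_\delta^2t^{d-2}+C\int_{B(x,2t)}\Big(g\big(|\nabla(\phi y)|+|y||\nabla\phi|\big)+\tilde g|y|\Big).
$$
With \eqref{gMor} and Cauchy's inequality, this gives \eqref{HMor}.
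\end{proof}

The next lemma says that the substitution $w=Hv$ removes the effect of the cells in $S$, up to a small error. The constant $C_0$ is the one in Lemma \ref{lem-glob}.

\begin{lemma}\label{lem-pert}
Assume $V\le K\sigma^{-2}$ or \eqref{Lb}. There are $\delta>0$, depending only on $d,m,p,K,\omega$, and a matrix function $H$ with $|H-I|\le1/2$, such that $H$ and $H^{-1}$ map $W^{1,p}_0(\Omega)$ into itself. For $v\in W^{1,p}_0(\Omega)$ and all $i$,
\begin{equation}\label{NH}
N_i(Hv)\le C_\delta\|v\|_{p,\e_i;U_i} .
\end{equation}
Moreover, $\mathcal Pv=\L(Hv)-\E_S(Hv)-\L v$ satisfies
\begin{equation}\label{Pest}
\|\mathcal Pv\|_*\le(2C_0)^{-1}\|v\|_{p,\tau}.
\end{equation}
If $V\le K\sigma^{-2}$, one may take $H=I$.
\end{lemma}

\begin{proof}
If $V\le K\sigma^{-2}$, take $H=I$, so that $\mathcal P=-\E_S$. Then \eqref{NH} follows from \eqref{Nv}. Since $V^{1/2}\le K^{1/2}\delta/\tau$, \eqref{Nv} and \eqref{Eest} give \eqref{Pest} for small $\delta$.

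Otherwise take $H$ from Lemma \ref{lem-H}, and let $v,\varphi\in C_0^\infty(\Omega)$. In each ball $\frac12U_i$ we have $\L h_k=-\tau^{-2}(h_k-\xi_k)$. Apply \eqref{Cac} to $h_k$, with the components of a Lipschitz function $y$ as cut-offs. This gives
\begin{equation}\label{Hy}
\|\nabla(Hy)\|_2\le C(1+\e_i/\tau)\|\nabla y\|_2\qquad\text{if $y$ is supported in }\tfrac13U_i .
\end{equation}
Taking $y=\theta_iv$ and using \eqref{Cea} proves \eqref{NH}.

By the product rule and \eqref{Heq},
\begin{align*}
\langle\mathcal Pv,\varphi\rangle={}&\int a\big((H-I)\nabla v\big)\cdot\nabla\varphi-\tau^{-2}\int(H-I)v\cdot\varphi\\
&-\sum_k\int a\nabla h_k\cdot(\varphi\otimes\nabla v_k)+\sum_{i\in S}\Big(\sum_k\langle\E_ih_k,v_k\varphi\rangle-\langle\E_i(Hv),\varphi\rangle\Big).
\end{align*}
By \eqref{Heq}, \eqref{HMor} and \eqref{FP}, the first three terms are at most $C\omega_\delta^{1/2}\|v\|_{p,\tau}\|\varphi\|_{q,\tau}$.

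The $i$-th bracket in the last sum vanishes when $v$ is constant on $U_i$. So in it we may replace $v$ by $v'=v-v_{U_i}$. By \eqref{Edef}, the bound $|z_{ik}|\le C\kappa_i$ and Poincar\'e's inequality,
$$
|\langle\E_ih_k,v_k'\varphi\rangle|\le C\|\nabla v\|_{L^p(U_i)}\big(\kappa_i\|\nabla\varphi\|_{L^q(U_i)}+\|g\varphi\|_{L^q(U_i)}\big).
$$
By \eqref{HMor} and \eqref{FP}, the sum of these terms is also at most $C\omega_\delta^{1/2}\|v\|_{p,\tau}\|\varphi\|_{q,\tau}$. Next, Lemma \ref{lem-small}, \eqref{Hy} and \eqref{Cea} give $N_i(Hv')\le C\kappa_i^\vartheta\|\nabla v\|_{L^p(U_i)}$, and \eqref{Eest} applies. Altogether,
$$
\|\mathcal Pv\|_*\le C\big(\omega_\delta^{1/2}+\omega_\delta^\vartheta\big)\|v\|_{p,\tau}.
$$
This proves \eqref{Pest} for smooth $v$, if $\delta$ is small.

Finally, \eqref{NH}, \eqref{Pest} and \eqref{Eest} give $\|\L(Hv)\|_*\le C'\|v\|_{p,\tau}$, where $C'$ may depend on the configuration. By Lemma \ref{lem-glob}, $\||\nabla H|\,\phi\|_p\le C'\|\phi\|_{p,\tau}$ for scalar $\phi\in C_0^\infty(\Omega)$. Since $|\nabla H^{-1}|\le C|\nabla H|$, multiplication by $H$ and by $H^{-1}$ is continuous on $W^{1,p}_0(\Omega)$. So \eqref{NH} and \eqref{Pest} extend by density.
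\end{proof}

From now on $\delta$ and $H$ are fixed, and $\tau\approx\sigma$. For $w=Hv$ we have
\begin{equation}\label{conj}
\L w-\E w=\L v+\mathcal Pv-\sum_{i\notin S}\E_iw,\qquad \tfrac12|v|\le|w|\le2|v| .
\end{equation}

\section{Large-scale $W^{1,p}$ estimates and upper bounds}\label{s-up}

Let $u$ solve \eqref{DP}, with $f$ and $F$ extended by zero. Put $G=|f|+\sigma|F|$ and $M=\|G\|_p$. Let $w$ and $z_i$ be as in Lemma \ref{lem-corr}(a).

\begin{lemma}\label{lem-v}
Assume $V\le K\sigma^{-2}$ or \eqref{Lb}. Then $v=H^{-1}w$ belongs to $W^{1,p}_0(\Omega)$, and
$$
\|v\|_{p,\sigma}+\sigma^{-1}[w]\le CM .
$$
\end{lemma}

\begin{proof}
By \eqref{zi}, $\|z_i\|_{2,\e_i}\le C\||\nabla u|+G\|_{L^2(U_i)}$. Recall that $\e_i\le\sigma$ for all $i$, and that $\e_i\approx\sigma$ for $i\notin S$. Lemma \ref{lem-Ag} therefore gives
$$
\sigma^{-1}[w]+\Big(\sum_{i\notin S}N_i(w)^p\Big)^{1/p}\le C\big(\sigma^{-1}[u]+[\nabla u]+[G]\big)\le CM .
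$$
There are finitely many holes, so $\|\L w\|_*<\infty$ by \eqref{IP} and \eqref{Eest}. Hence $w\in W^{1,p}_0(\Omega)$ by Lemma \ref{lem-glob}, and $v\in W^{1,p}_0(\Omega)$ by Lemma \ref{lem-pert}.

By \eqref{conj}, \eqref{Eest} and \eqref{Pest}, we have $\|\L v\|_*\le CM+(2C_0)^{-1}\|v\|_{p,\tau}$. Insert this in Lemma \ref{lem-glob} and absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $H=I$ and $w=v$. Let $g=(\fint_{U_i}|\nabla u|^2)^{1/2}$ on each $U_i$, and $g=|\nabla u|$ elsewhere. Since $u=w-\sum_i\zeta_iz_i$, \eqref{Nv} and Lemma \ref{lem-v} give
$$
\|g\|_p\le C\|\nabla w\|_p+C\Big(\sum_iN_i(w)^p\Big)^{1/p}\le C\|w\|_{p,\sigma}\le CM .
$$
Since $\fint_{B(x,\e)}|\nabla u|^2\le C\fint_{B(x,3\e)}g^2$, we obtain \eqref{large}.

For the converse, let $F=0$ and $f\in L^p(\Omega)$. If $\sum_ic_i\to0$, then $(1-\sum_i\psi_i)\varphi\to\varphi$ in $H^1$ for every $\varphi\in C_0^\infty(\Omega)$. By \eqref{ell}, the solutions $u$ converge in $H^1$ to the solution $u_0$ in $\Omega$. As $\e\to0$, the function on the left of \eqref{large} then converges to $|\nabla u_0|$ in $L^2$. Fatou's lemma gives $\|\nabla u_0\|_p\le C\|f\|_p$.
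\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thmT}]
By \eqref{IP}, \eqref{Eest} and Lemmas \ref{lem-glob} and \ref{lem-v},
$$
\|\nabla w\|_p^p\le CM^p+C\sum_iN_i(w)^p .
$$
Using \eqref{ann} and then Lemma \ref{lem-hole}, we get
\begin{equation}\label{up}
\|\nabla u\|_p^p\le CM^p+C\sum_i\|\nabla z_i\|^p_{L^p(\frac12U_i)}
\le CM^p+C\sum_i\Big(\beta_i^p|w_{b_i}|^p+\|\nabla w\|^p_{L^p(\frac32b_i)}\Big).
\end{equation}
We claim that
\begin{equation}\label{wloc}
\|\nabla w\|_{L^p(\frac32b_i)}\le C\big(\|G\|_{L^p(U_i)}+\|\nabla v\|_{L^p(U_i)}+\beta_i|v_{b_i}|\big).
\end{equation}
Indeed, $\L w=F+\dv f$ in $\frac12U_i$, and $|w|\le2|v|$. If $d\ge3$, apply Lemma \ref{lem-loc} in $2b_i$, and use Poincar\'e's inequality for $v$ and $\beta_i\approx r_i^{d/p-1}$. If $d=2$, apply Lemma \ref{lem-loc} in $\frac12U_i$. Then use Morrey's inequality,
$$
\sup_{U_i}|v|\le|v_{b_i}|+C\e_i^{1-2/p}\|\nabla v\|_{L^p(U_i)},
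$$
together with $\e_i^{2/p-1}\le Cr_i^{2/p-1}/\ln(\e_i/r_i)\le C\beta_i$.

From \eqref{up}, \eqref{wloc} and Lemma \ref{lem-v} we conclude that
$$
\|\nabla u\|_p\le C\big(M+\|\nabla v\|_p+\|v\|_{L^p(\nu)}\big)\le C(1+\T)\big(\|f\|_p+\sigma\|F\|_p\big).\qedhere
$$
\end{proof}

\section{Lower bounds for $A_p(D)$}\label{s-low}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmT}]
Taking $f=-a\nabla\varphi$ with $\varphi\in C_0^\infty(D)$ shows that $A_p(D)\ge K^{-1}$. It remains to prove $\T\le CA_p(D)$.

Let $v\in C_0^\infty(\Omega)$ be supported in a ball $B(x_0,\sigma)$, and put $w=Hv$ and $\Lambda=\L w-\E w$. By \eqref{conj}, \eqref{Eest} and Lemma \ref{lem-pert}, $\|\Lambda\|_*\le C\|v\|_{p,\sigma}$. Moreover, $\Lambda$ is supported in $\overline{B(x_0,3\sigma)}$. Multiplying the test function by a cut-off and using \eqref{sob}, we obtain
$$
|\langle\Lambda,\varphi\rangle|\le C\|v\|_{p,\sigma}\|\nabla\varphi\|_q\qquad\text{for }\varphi\in C_0^\infty(\Omega).
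$$
Thus $\Lambda=\dv f$ in $\Omega$, with $\|f\|_p\le C\|v\|_{p,\sigma}$.

Let $u$ and $z_i$ be given by Lemma \ref{lem-corr}(b). Then $u$ solves \eqref{DP} with $F=0$, so $\|\nabla u\|_p\le A_p(D)\|f\|_p$. By \eqref{zi}, \eqref{ball} and the identity $w=u+z_i$ on $\frac12U_i$,
$$
\|\nabla z_i\|_{L^p(\frac12U_i)}+\|\nabla w\|_{L^p(\frac12U_i)}\le C\||f|+|\nabla u|\|_{L^p(U_i)} .
$$
Since $c_i\le Cr_i^{d-2}$, Poincar\'e's inequality and Lemma \ref{lem-hole} give
$$
\int_{b_i}|w|^p\,d\nu\le C\beta_i^p|w_{b_i}|^p+C\|\nabla w\|_{L^p(b_i)}^p\le C\||f|+|\nabla u|\|^p_{L^p(U_i)} .
$$
Summing over $i$ and using $|v|\le2|w|$, we find
$$
\|v\|_{L^p(\nu)}\le C(1+A_p(D))\|f\|_p\le CA_p(D)\|v\|_{p,\sigma}.
$$
A partition of unity at scale $\sigma$ with bounded overlap removes the restriction on the support of $v$. By density, $\T\le CA_p(D)$.
\end{proof}

\end{document}
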